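\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\LL}{\mathrm L}
\newcommand{\op}{\mathcal L}
\newcommand{\BB}{\mathfrak B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\dmu}{\,{\rm d}\mu}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\Tail}{\operatorname{Tail}}

\begin{document}

\title{\textbf{Sharp rates of convergence in relative error for a\\ Fast Diffusion Equation with Caffarelli-Kohn-Nirenberg weights}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bonforte and Simonov proved that a nonnegative integrable solution of $u_t=|x|^\gamma\mathrm{div}(|x|^{-\beta}\nabla u^m)$, $m_c<m<1$, converges to the Barenblatt solution $\BB$ uniformly in relative error exactly when its datum lies in a tail space $\cX$. We prove the optimal quantitative form of this theorem, for all their parameters and all data in $\cX$:
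\[
\|u(t)/\BB(t)-1\|_{\LL^\infty(\RR^d)}\le C\,(T/t)^{\kappa}\qquad\mbox{for }t\ge T:=|u_0|_\cX^{1-m}.
\]
Here $\kappa\in(0,1]$ is explicit and optimal, and $C$ does not depend on $u_0$. More precisely, up to a term of order $T/t$, the relative error is bounded above and below by finitely many conserved moments of $u_0$. Without weights this gives the rate $1/t$ also at $m=d/(d+2)$, where it was known only under additional assumptions. For data with fatter tails, we characterize convergence in relative error on the sets $|x|\lesssim t^\chi$, and we find the optimal exponent of $\LL^1$ convergence. This exponent is not the one suggested by scaling.
\end{abstract}

\noindent{\sc Keywords.} Fast diffusion equation; Caffarelli-Kohn-Nirenberg weights; Relative error; Sharp rates; Tail behaviour.

\noindent{\sc Mathematics Subject Classification.} 35B40, 35B45, 35K55, 35K67.

\section{Introduction and Main Results}

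This paper concerns the speed at which nonnegative integrable solutions of the Fast Diffusion Equation $u_t=\Delta u^m$, and of its weighted version, approach the Barenblatt solution $\BB$. Bonforte and Simonov \cite{BS} identified the set $\cX$ of data for which $u/\BB\to1$ uniformly in $\RR^d$ (Uniform Relative Error Convergence, UREC). They also showed that $\cX$ is the set of data whose solutions lie between two Barenblatt solutions (Global Harnack Principle, GHP). Their convergence theorem carries no rate. In \cite[Section 3.5]{BS} they ask for rates valid throughout $\cX$, and give partial answers. We study two questions.
\begin{center}
\textit{$Q_1$: For data in $\cX$, how fast does the relative error decay, and what decides the speed?}\\[1mm]
\textit{$Q_2$: For data outside $\cX$, where does convergence in relative error survive, and how fast does $u$ approach $\BB$?}
\end{center}

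\subsection{Setting and statement of the results}

We consider the Cauchy problem
\begin{equation}\label{CP}\tag{CP}
\partial_tu=\op u^m\quad\mbox{in }(0,\infty)\times\RR^d,\qquad u(0)=u_0,\qquad\mbox{where }\ \op f:=|x|^\gamma\,\mathrm{div}(|x|^{-\beta}\nabla f),
\end{equation}
in the whole range of \cite{BS}:
\[
d\ge3,\qquad\gamma<d,\qquad\gamma-2<\beta\le\tfrac{d-2}{d}\,\gamma,\qquad m_c:=\tfrac{d-2-\beta}{d-\gamma}<m<1 .
\]
The following numbers are then positive:
\[
N=d-\gamma,\quad\sigma=2+\beta-\gamma,\quad\nu=N-\sigma,\quad p=\tfrac{\sigma}{1-m}-N,\quad q=(1-m)p,\quad\vartheta=\tfrac1q .
\]
They satisfy $q<\min\{\sigma,p\}$, $\nu+q=Nm$ and $\nu+p=\frac{m\sigma}{1-m}$. We put ${\rm d}\mu=|x|^{-\gamma}{\rm d}x$ and $\LL^1_\gamma=\LL^1(\RR^d,\mu)$. The datum $u_0\in\LL^1_\gamma$ is always nonnegative, with mass $M=\int u_0\dmu>0$. Solutions are those of \cite{BS}. They belong to $C([0,\infty);\LL^1_\gamma)$, conserve mass and obey the comparison principle. For $t>0$ they are bounded and positive, hence smooth for $x\ne0$.

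\medskip\noindent\textbf{The Barenblatt solution and the relative error.} Let $P(y)=b_0+b_1|y|^\sigma$ and $\cB=P^{-\frac1{1-m}}$, where $b_1=1/(m\sigma p)$ and $b_0$ is fixed by $\int\cB\dmu=1$. With $\varrho(t)=(tM^{m-1})^\vartheta$,
\[
\BB(t,x;M)=\frac{M}{\varrho(t)^N}\,\cB\Big(\frac x{\varrho(t)}\Big)=\Big(\frac{t}{b_0\varrho(t)^\sigma+b_1|x|^\sigma}\Big)^{\frac1{1-m}} .
\]
We omit $M$ when it is the mass of $u_0$, and set
\[
w=\frac u\BB-1,\qquad E(t)=\sup_x|w(t,x)|,\qquad E_-(t)=\sup_x\,w_-(t,x).
\]
Since $u$ and $\BB$ have equal masses, $\|u(t)-\BB(t)\|_{\LL^1_\gamma}\le2ME_-(t)$.

\medskip\noindent\textbf{The tail space.} Let $\Tail(R)=\int_{|x|>R}u_0\dmu$. Then $u_0\in\cX$ means that
\[
|u_0|_\cX:=\sup_{R>0}R^p\,\Tail(R)<\infty,\qquad\mbox{and we put}\qquad T:=|u_0|_\cX^{1-m}.
\]

\noindent\textbf{Slow moments.} Let $(Y_{\ell j})$ be a real orthonormal basis of $\LL^2(\Sph)$, with $Y_{\ell j}$ a spherical harmonic of degree $\ell$. Define $\eta_\ell\ge0$ by
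\[
\eta_\ell(\eta_\ell+\nu)=\ell(\ell+d-2).
\]
Then $H_{\ell j}(x)=|x|^{\eta_\ell}Y_{\ell j}(x/|x|)$ solves $\op H_{\ell j}=0$ for $x\neq0$. We call $\ell\ge1$ \emph{slow} if $\eta_\ell\vartheta<1$. There are finitely many slow indices, possibly none. For $u_0\in\cX$ and slow $\ell$ let
\[
\mathsf h_\ell=(\mathsf h_{\ell j})_j,\qquad\mathsf h_{\ell j}=\frac1M\int u_0H_{\ell j}\dmu,\qquad\cH(t)=\sum_{\ell\ \mathrm{slow}}\frac{|\mathsf h_\ell|}{\varrho(t)^{\eta_\ell}} .
\]
The integrals converge because $\eta_\ell<q<p$. Finally, set $\kappa=\min\{1,\eta_1\vartheta\}$.

\medskip\noindent\textbf{The space $\cX$: answer to $Q_1$.}

\begin{thm}[Sharp form of the UREC]\label{thm.main}
There are $c,C>0$, depending only on $d,m,\gamma,\beta$, such that the following holds.
\begin{itemize}
\item[(i)] For every $u_0\in\cX$ and every $t\ge T$,
\begin{equation}\label{main}
c\,\cH(t)\le E(t)\le C\Big(\cH(t)+\frac Tt\Big),\qquad\mbox{and in particular}\qquad E(t)\le C\Big(\frac Tt\Big)^{\kappa}.
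\end{equation}
\item[(ii)] Conversely, if $E(t)\le1$ for one $t>0$, then $u_0\in\cX$ and $T\le Ct$.
\item[(iii)] For any prescribed $M,T>0$ there is a datum with $E(t)\ge c\,(T/t)^\kappa$ for all $t\ge T$. There is also one with $\cH\equiv0$ and $E(t)\ge c\,T/t$ for all $t\ge T$.
\end{itemize}
\end{thm}

Thus $E(t)=O(1/t)$ if and only if all slow moments vanish. Otherwise the first nonzero one gives the exact asymptotics. For slow $\ell$ define
\[
\Psi_\ell=\frac{c_\ell}{P}\sum_j\mathsf h_{\ell j}H_{\ell j},\qquad\frac1{c_\ell}=\int H_{\ell j}^2\,\cB^{2-m}\dmu<\infty .
\]
Since $0<\eta_\ell<\sigma$, the function $\Psi_\ell$ tends to zero at the origin and at infinity.

\begin{thm}[Profile of the relative error]\label{thm.profile}
Let $u_0\in\cX$, and let $\ell$ be the smallest slow index with $\mathsf h_\ell\ne0$, assuming there is one. Then $\varrho(t)^{\eta_\ell}\,w(t,\varrho(t)y)\to\Psi_\ell(y)$ as $t\to\infty$, uniformly in $y\in\RR^d$.
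\end{thm}

Without weights, $\eta_\ell=\ell$ and $\vartheta>1/2$. Only $\ell=1$ can then be slow, and it is slow exactly when $m>\frac{d-1}d$. Theorem \ref{thm.main} becomes:

\begin{cor}[The non-weighted case]\label{cor.flat}
Let $\gamma=\beta=0$ and $u_0\in\cX$. Assume that $\frac{d-2}d<m\le\frac{d-1}d$, or that $\frac{d-1}d<m<1$ and $\int xu_0\rd x=0$. Then $E(t)\le C(d,m)\,T/t$ for all $t\ge T$.
\end{cor}

\begin{rem}[Threshold time and GHP]
For $0<\varepsilon<1$, let $t_\varepsilon$ be the infimum of the times after which $E\le\varepsilon$. By Theorem \ref{thm.main}, $cT\le t_\varepsilon\le CT\varepsilon^{-1/\kappa}$, and the upper bound is optimal. Next, note that $\lambda\BB(t;M)=\BB(\lambda^{1-m}t;\lambda M)$. So if $t_0\ge T$ and $\varepsilon:=C(T/t_0)^\kappa<1$, comparison gives
\[
\BB\big(t+\tau_-;(1-\varepsilon)M\big)\le u(t)\le\BB\big(t+\tau_+;(1+\varepsilon)M\big)\quad\mbox{for }t\ge t_0,\qquad\tau_\pm=\big((1\pm\varepsilon)^{1-m}-1\big)t_0 .
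\]
This is a GHP in which both masses tend to $M$ as $t_0\to\infty$.
\end{rem}

\noindent\textbf{Earlier results.} Without weights, the rate $1/t$ was proved by Carrillo and V\'azquez \cite{CV} for radial data with a pointwise tail bound, and extended to radial data in $\cX$ in \cite{BS}. Kim and McCann \cite{KM} obtained it for $m\le\frac d{d+2}$ and sufficiently small tails, and for larger $m$ when enough moments of $u_0$ match those of $\BB$. McCann and Slep\v cev \cite{MS} identified the contribution of the centre of mass in $\LL^1$.

The closest result is due to Denzler, Koch and McCann \cite[Theorem 1.1]{DKM}. In every dimension, they show that UREC implies $\limsup_{t\to\infty} tE(t)<\infty$ after a translation, provided $m\neq\frac d{d+2}$. At $m=\frac d{d+2}$ they either assume an additional integrability condition or lose a factor $t^\varepsilon$. So the exponent in Corollary \ref{cor.flat} is new only for $m=\frac{d}{d+2}$. For the other values of $m$, the novelty is the optimal dependence on the datum.

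With weights, Bonforte, Dolbeault, Muratori and Nazaret \cite{BDMN} computed the spectral gap of the linearized flow, and the exponents $\eta_1\vartheta$ and $1$ appear in their analysis. Their relative error estimate concerns data lying between two Barenblatt profiles with identical tails, and its exponent is a fraction of the gap. For general data in $\cX$, the rates of \cite[Section 3.5]{BS} are in $\LL^1_\gamma$ and $\LL^\infty$, are not sharp, and require $\gamma<0$ and $m>1-\frac\sigma{2N}$. Bonforte, Dolbeault, Nazaret and Simonov \cite{BDNS1,BDNS2} proved constructive bounds $t_\varepsilon\lesssim\varepsilon^{-\mathrm a}$, with an exponent $\mathrm a$ coming from H\"older regularity; their weighted statement requires $m\ge1-\frac\sigma{2N}$.

\medskip\noindent\textbf{Data outside $\cX$: answer to $Q_2$.} Here $E\equiv\infty$, see \cite[Section 5.3]{BS}. For $0<a<p$ let
\begin{equation}\label{def.k}
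\chi=\frac{\vartheta\,p}{p-a},\qquad(k-a)\,\chi=\frac{k(k+\nu)}{\sigma p}\quad\mbox{with }k\in(a,p),\qquad\lambda=a\,\vartheta\,\frac{p-k}{p-a}.
\end{equation}
The root $k$ exists and is unique. Indeed, the difference of the two sides of its equation is concave in $k$, negative at $k=a$ and equal to $1$ at $k=p$.

\begin{thm}[Fat tails]\label{thm.fat}
Let $0<a<p$.
\begin{itemize}
\item[(i)] We have $\ \lim_{t\to\infty}\sup_{|x|\le Kt^\chi}|w(t,x)|=0$ for every $K>0$ if and only if $\Tail(R)=o(R^{-a})$ as $R\to\infty$.
\item[(ii)] If $\int|x|^au_0\dmu<\infty$, then for every $\lambda'<\min\{\lambda,\kappa\}$,
\[
\|u(t)-\BB(t)\|_{\LL^1_\gamma}\le2ME_-(t)=O(t^{-\lambda'}).
\]
\item[(iii)] For every $\lambda'>\min\{\lambda,\kappa\}$ there is a datum as in (ii) with $t^{\lambda'}\|u(t)-\BB(t)\|_{\LL^1_\gamma}\to\infty$.
\end{itemize}
\end{thm}

Part (i) connects convergence on the sets $|x|\le Kt^\vartheta$, which holds for all data \cite[Theorem 2.4]{BS}, with the case of $\cX$. Scaling would suggest the exponent $a\vartheta$ in (ii), but $\lambda<a\vartheta$. For example, if $d=3$, $\gamma=\beta=0$, $m=2/3$ and $a=1$, then $a\vartheta=\kappa=1$ while $\lambda=(\sqrt7-1)/2$. We have not found this exponent in the literature. Rates depending continuously on the tail were obtained, also by barriers, in the extinction range \cite{FVWY}.

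We do not decide the endpoint $\lambda'=\min\{\lambda,\kappa\}$. Nor do we determine the exact rate of an individual solution with $\cH\equiv0$. Nothing is claimed for $m\le m_c$.

\medskip\noindent\textbf{Method and organization of the paper.} Comparing Newtonian potentials, with harmonic moments as the obstruction, is an idea of Kim and McCann \cite{KM}. The use of time-shifted Barenblatt solutions to control tails goes back to \cite{V,CV}. We add two ingredients. Section \ref{sec.L1} shows that a weak estimate on one self-similar annulus yields a uniform estimate of the relative error \emph{with no loss of rate}. Section \ref{sec.X} obtains that weak estimate by using different barriers for the low and the high spherical harmonics of the potential, and proves Theorems \ref{thm.main} and \ref{thm.profile}. Section \ref{sec.Xc} proves Theorem \ref{thm.fat}. The Green function is treated in the Appendix.

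\medskip\noindent\textbf{Notations.} We write $x=r\omega$ with $\omega\in\Sph$, and $D=r\partial_r$, so that $\op=r^{-\sigma}(D^2+\nu D+\Delta_\omega)$. The operator $\op$ is symmetric with respect to $\mu$. Balls $B_R$ are centred at the origin. A function $\Theta(t)$ is \emph{admissible} if it is positive and $C^1$, and $t\,\Theta(t)$ is nondecreasing.

\section{Initial data in $\LL^1_\gamma$. From weak estimates to the relative error}\label{sec.L1}

\subsection{Preliminaries}

For any $s>0$, the function $M^{-1}\varrho(s)^Nu(st,\varrho(s)x)$ solves \eqref{CP} with mass one, and $T$ is replaced by $T/s$. All our statements are invariant under this scaling. So \emph{from now on $M=1$}. We say that $u_0$ is \emph{normalized} if also $T=1$. We use the variables
\[
\tau=\log t,\qquad y=t^{-\vartheta}x,\qquad v(\tau,y)=t^{N\vartheta}u(t,x)=\cB(y)(1+w),
\]
in which $v_\tau=\op v^m+\vartheta(y\cdot\nabla v+Nv)$.

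We quote two results. The first is the local smoothing effect \cite[Theorem 1.2]{BS19}:
\begin{equation}\label{smooth}
u(t,x)\le Ct^{-N\vartheta},\qquad u(t,x)\le Ct^{-N\vartheta}\Tail(|x|/2)^{\sigma\vartheta}+C\big(t/|x|^\sigma\big)^{\frac1{1-m}},
\end{equation}
with $C=C(d,m,\gamma,\beta)$. The second is the GHP \cite[Theorems 2.1 and 3.1]{BS}. For every datum, $u(t)\ge\BB(t-\underline\tau;\underline M)$ for $t\ge1$, with $0<\underline\tau\le\frac12$ and $\underline M>0$. For normalized data also $u(t)\le\BB(t+\overline\tau;\overline M)$ for $t\ge1$, and then $\underline M,\overline M,\overline\tau$ can be taken to depend only on $d,m,\gamma,\beta$. By the formula for $\BB$ and \eqref{smooth}, for $t\ge1$ we get
\begin{align}
&C_0^{-1}\cB\le v\le C_0,\qquad w\ge-C_0\big(t^{-1}+P(y)^{-1}\big)&&\mbox{for every datum},\label{low}\\
&w\le C_0\big(t^{-1}+P(y)^{-1}\big)&&\mbox{for normalized data}.\label{up}
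\end{align}
For normalized data, $C_0$ depends only on $d,m,\gamma,\beta$. In the rest of this section, constants may depend on $C_0$, but not otherwise on $u_0$.

\medskip\noindent\textbf{The Herrero-Pierre inequality \cite{HP}.} Let $0\le\zeta\le1$ be smooth, and constant near $0$ and near $\infty$. Put $\phi_R=\zeta(x/R)^{2/(1-m)}$. If $u\ge\tilde u\ge0$ are solutions, possibly $\tilde u=0$, then for $s,t\ge0$
\begin{equation}\label{HP}
\int(u-\tilde u)(t)\,\phi_R\dmu\le C\int(u-\tilde u)(s)\,\phi_R\dmu+C\,|t-s|^{\frac1{1-m}}R^{-p}.
\end{equation}
Indeed, $\op\phi_R$ is supported where $|x|\asymp R$, and $|\op\phi_R|\le CR^{-\sigma}\phi_R^m$. Also $u^m-\tilde u^m\le(u-\tilde u)^m$. By H\"older's inequality, the left-hand side $I(t)$ satisfies $|I'|\le CR^{-q}I^m$, which integrates to \eqref{HP}. If $\zeta\neq0$ near $\infty$, one also uses conservation of mass.

\medskip\noindent\textbf{The maximum principle.} Let $\Omega$ be $[t_1,t_2]\times(\RR^d\setminus\{0\})$, or its part inside or outside a continuously moving sphere. Let $g$ be continuous and bounded above on $\Omega$, with $g\le0$ for $t=t_1$ and on the sphere. If $\Omega$ is unbounded, assume $\limsup_{|x|\to\infty}g\le0$ uniformly in $t$. Then, for any coefficient $\cA\ge0$,
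\begin{equation}\label{MP}\tag{MP}
g_t\le\cA\,\op g\ \mbox{ classically wherever }g>0\qquad\Longrightarrow\qquad g\le0\ \mbox{ in }\Omega .
\end{equation}
Otherwise $g-\varepsilon(t+|x|^{-\nu})$ would have a positive maximum off the parabolic boundary for small $\varepsilon$. This is impossible because $\op|x|^{-\nu}=0$. Note that no condition is needed at the origin.

\subsection{Propagation of the relative error}

\begin{lem}\label{lem.prop}
There are $r_0\in(0,1)$, $R_0>1$, $t_0\ge4$ and $C$ such that, for $t_0\le t_1<t_2$ and admissible $\Theta$, the following holds.
\begin{itemize}
\item[(i)] Let $r\le r_0$. If $|w|\le\Theta$ on the parabolic boundary of $\{t_1\le t\le t_2,\ |y|\le r\}$, then $|w|\le C\Theta$ in this set.
\item[(ii)] Let $R\ge R_0$. If $w\ge-\Theta$ on the parabolic boundary of $\{t_1\le t\le t_2,\ |y|\ge R\}$, then $w\ge-C\Theta$ in this set. If \eqref{up} holds, the same is true for the bounds $w\le\Theta$ and $w\le C\Theta$.
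\end{itemize}
\end{lem}

\begin{proof}
\textit{Inside a ball.} For $|y|\le1$ we have $v\asymp1$, so $f=v^{m-1}-P$ satisfies $|f|\asymp|w|$. Using $m\op P=(1-m)N\vartheta$ and $\frac m{1-m}|y|^{2-\sigma}\nabla P=\vartheta y$, the equation for $v$ becomes
\begin{equation}\label{pressure}
\mathcal Mf:=f_\tau-mv^{m-1}\op f+\vartheta\,y\cdot\nabla f=-\tfrac m{1-m}|y|^{2-\sigma}|\nabla f|^2 .
\end{equation}
Fix $\Lambda$ with $(1-m)\Lambda v^{m-1}\ge1$ on $|y|\le1$. Then $F_\pm=e^{\pm\Lambda f}-1$ satisfy $\mathcal MF_\pm\le0$, and $F_\pm\le C\Theta$ on the parabolic boundary. Since $\partial_\tau\Theta\ge-\Theta$, the function $W=\Theta\,(2-|y|^\sigma/r^\sigma)$ satisfies
\[
\mathcal MW\ge\Theta\,\big(-2+m\sigma Nv^{m-1}r^{-\sigma}-\vartheta\sigma\big)>0
\]
if $r_0$ is small. Moreover $\mathcal M(e^{\nu\vartheta\tau}|y|^{-\nu})=0$. Hence $F_\pm-CW-\varepsilon e^{\nu\vartheta\tau}|y|^{-\nu}$ has no positive maximum. Letting $\varepsilon\to0$ gives $\pm\Lambda f\le F_\pm\le2C\Theta$.

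\textit{Outside a ball.} We have $t\,\partial_t\log\BB=\frac1{1-m}(1-\sigma\vartheta b_0/P(y))$. Choose $R_0$ and $t_0$ so large that, for $t\ge t_0$ and $|x|\ge R_0t^\vartheta$,
\[
\tfrac12\le t'\,\partial_t\log\BB(t',x)\le\tfrac1{1-m}\qquad\mbox{whenever }\ \tfrac t2\le t'\le\tfrac{3t}2 ,
\]
and $w\ge-\frac1{12}$. If \eqref{up} holds, require also $w\le\frac1{12}$. Let
\[
s(t)=\frac{6t\Theta}{1+12\Theta},\qquad W_\pm(t,x)=\BB(t\pm s(t),x).
\]
Then $s'\ge0$ by admissibility, $s\le t/2$, and $s/(3t)\ge\min\{\Theta,\frac1{12}\}$. In the exterior region we therefore have $\op W_\pm^m>0$ and
\[
\min\{\Theta,\tfrac1{12}\}\le\frac s{3t}\le\pm\Big(\frac{W_\pm}\BB-1\Big)\le C\,\frac st\le6C\Theta .
\]
So, under the corresponding hypothesis, $g=\pm(u^m-W_\pm^m)$ is nonpositive on the parabolic boundary and at infinity. Where $g>0$,
\[
g_t-mu^{m-1}\op g=m\Big[\pm\big(u^{m-1}-W_\pm^{m-1}\big)-s'W_\pm^{m-1}\Big]\op W_\pm^m\le0 .
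\]
By \eqref{MP}, $g\le0$, which proves (ii).
\end{proof}

\subsection{A weak estimate on one annulus is enough}

By \eqref{low}, the equation for $v$ is uniformly parabolic, with smooth weights, on each bounded annulus $\mathcal K$ away from the origin. Classical interior regularity \cite{LSU} bounds all derivatives of $v$ there, uniformly for $t\ge3/2$. Thus $v-\cB$ solves a linear homogeneous parabolic equation with uniformly smooth coefficients. Its $\LL^1_\gamma$ norm is at most $2E_-$, so the linear interior estimates give
\begin{equation}\label{grad}
\|\nabla(v-\cB)(\tau)\|_{\LL^\infty(\mathcal K)}\le C_{\mathcal K}\sup_{t/2\le s\le t}E_-(s)\qquad\mbox{for }t\ge4 .
\end{equation}

\begin{lem}\label{lem.weak}
Let $\mathcal K_0=\{r_0/2<|y|<2R_0\}$, and let $\Theta$ be admissible on $[1,\infty)$ with $\Theta(1)\ge1$. Assume that
\[
\Big|\int(v-\cB)(\tau)\,\varphi\dmu\Big|\le\Theta(t)\,\|\varphi\|_{C^2}\qquad\mbox{for all }t\ge1,\ \varphi\in C^2_c(\mathcal K_0).
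\]
Then $E_-\le C\Theta$ on $[1,\infty)$. If \eqref{up} holds, then $E\le C\Theta$ on $[1,\infty)$.
\end{lem}

\begin{proof}
Since $\Theta(t)\ge1/t$, both claims are clear for $t\le t_0$. Fix $t_2>t_0$, and let $X=\sup_{[1,t_2]}E_-/\Theta$, which is finite. Admissibility gives $\Theta(s)\le2\Theta(t)$ for $t/2\le s\le t$. Compare $v-\cB$ with its mollification at scale $h<r_0/2$. The hypothesis bounds the mollification, and \eqref{grad} bounds the difference. Hence
\begin{equation}\label{annulus}
|w|\le(ChX+C_h)\,\Theta(t)\qquad\mbox{for }t_0\le t\le t_2,\quad r_0\le|y|\le R_0,
\end{equation}
where $C$ is independent of $h$. Enlarging $C_h$ to cover the time $t_1=t_0$, we apply Lemma \ref{lem.prop} and obtain $X\le C'(ChX+C_h)$. Choose $h$ with $C'Ch\le\frac12$. Then $X$ is bounded independently of $t_2$, which is the first claim. Now \eqref{annulus} reads $|w|\le C\Theta$, and Lemma \ref{lem.prop} gives the second claim.
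\end{proof}

\subsection{The potential}

Let $\mathcal G$ be the Green operator of $-\op$, described in the Appendix. For $t\ge1$ define
\begin{equation}\label{defV}
V(t)=\mathcal G\big[\BB(1)-u(1)\big]+\int_1^t(u^m-\BB^m)(s)\rd s .
\end{equation}
It is locally bounded, and for $x\ne0$ it satisfies
\begin{equation}\label{eqV}
\op V=u-\BB,\qquad V_t=\cA\,\op V,\qquad\cA:=m\int_0^1\big(\BB+s(u-\BB)\big)^{m-1}\rd s .
\end{equation}
We write $\cA_0=m\BB^{m-1}$. For $\varphi\in C_c^2(\RR^d\setminus\{0\})$, integration by parts gives
\begin{equation}\label{dual}
\int(v-\cB)\,\varphi\dmu=t^{\nu\vartheta}\int V(t,t^\vartheta y)\,\op\varphi(y)\dmu(y).
\end{equation}

\section{Initial data in $\cX$. Sharp rates of convergence}\label{sec.X}

In this section $u_0$ is normalized, and constants depend only on $d,m,\gamma,\beta$ unless stated otherwise. In particular $|\mathsf h_\ell|\le C$, so $\cH(t)\le Ct^{-\eta_1\vartheta}$ for $t\ge1$.

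The slow moments are conserved:
\begin{equation}\label{cons}
\int u(t)H_{\ell j}\dmu=\mathsf h_{\ell j}\qquad\mbox{for all $t\ge0$ and all slow $\ell$.}
\end{equation}
Indeed, \eqref{smooth} gives $u\le C(1+r)^{-N-p}$, with $C$ locally bounded in $t>0$. Test the equation with $H_{\ell j}$ cut off to $\varepsilon<r<R$. The errors are $O(\varepsilon^{\eta_\ell+\nu})+O(R^{\eta_\ell-p})$, so the moment is constant for $t>0$. By \eqref{HP}, $|u(t)|_\cX$ is bounded for $t\le1$. As $\eta_\ell<p$, the moment is continuous at $t=0$.

\subsection{A first rate}

\begin{lem}\label{lem.first}
There is $\delta\in(0,1)$ such that $E(t)\le Ct^{-\delta}$ for $t\ge1$.
\end{lem}

\begin{proof}
Let $\eta=\min\{\eta_1,q\}$. The function $\BB(1)-u(1)$ has zero mass and is bounded by $C(1+r)^{-N-p}$. Lemma \ref{lem.green} with $a=\eta$, together with \eqref{ell}, gives $|V(1)|\le C(1+r)^{-\nu-\eta}$. By \eqref{defV}, such a bound holds on every bounded time interval.

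Put $\alpha=t\cA\,r^{-\sigma}$. By \eqref{low}, $\alpha\ge c_1|y|^{-\sigma}$ for some $c_1>0$. Also $t\cA_0r^{-\sigma}\to1/(\sigma p)$ as $|y|\to\infty$, and $(\nu+p)/(\sigma p)=m\vartheta$. So \eqref{low} provides $t_1,R_1\geq1$ with
\[
(\nu+p)\,\alpha\le\tfrac{1+m}2\,\vartheta\qquad\mbox{for }t\ge t_1,\ |y|\ge R_1 .
\]
For $W=t^{-\delta}r^{-\nu}\psi(|y|)$ one computes
\begin{equation}\label{resid}
W_t-\cA\,\op W=t^{-\delta-1}r^{-\nu}\Big[-\delta\psi-\vartheta D\psi-\alpha\,(D^2-\nu D)\psi\Big].
\end{equation}
Choose
\[
\psi(\rho)=\int_0^\rho s^{\nu-1}e^{-\Lambda s^\sigma}\rd s\quad(\rho\le R_1),\qquad\psi(\rho)=\psi(R_1)\Big(\frac{R_1}\rho\Big)^{\eta}\quad(\rho\ge R_1),\qquad\Lambda=\frac{1+\vartheta}{c_1\sigma}.
\]
For $\rho<R_1$ we have $(D^2-\nu D)\psi=-\Lambda\sigma\rho^\sigma D\psi$. The bracket in \eqref{resid} is then at least
\[
D\psi-\delta\psi\ge\big(\nu e^{-\Lambda R_1^\sigma}-\delta\big)\psi .
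\]
For $\rho>R_1$ and $t\ge t_1$, the bracket equals
\[
\big(-\delta+\eta\vartheta-\alpha\eta(\eta+\nu)\big)\psi\ge\big(\tfrac{1-m}2\eta\vartheta-\delta\big)\psi .
\]
Both are nonnegative for small $\delta$.

At $|y|=R_1$ the function $W$ has a concave corner in $r$, so the maximum in the proof of \eqref{MP} cannot occur there. As $W(t_1)\ge c(1+r)^{-\nu-\eta}$, we conclude that $|V|\le CW$ for $t\ge t_1$. Hence $|V|\le Ct^{-\delta}r^{-\nu}$ for all $t\ge1$. Now apply \eqref{dual} and Lemma \ref{lem.weak} with $\Theta=Ct^{-\delta}$.
\end{proof}

\subsection{The sharp estimate of the potential}

\begin{lem}\label{lem.key}
Assume $E(t)\le e(t)$ for $t\ge1$, with $e$ continuous. Let $\mathcal K$ be a bounded annulus away from the origin. Then, for $\varphi\in C^2_c(\mathcal K)$ and $t\ge1$,
\begin{equation}\label{key}
\Big|\int\Big(v-\cB-\cB\sum_{\ell\ \mathrm{slow}}t^{-\eta_\ell\vartheta}\Psi_\ell\Big)\varphi\dmu\Big|\le\frac{C_{\mathcal K}}t\Big(1+\int_1^te(s)^2\rd s\Big)\|\varphi\|_{C^2}.
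\end{equation}
\end{lem}

\begin{proof}
\textit{Removing the slow modes.} The linearization of \eqref{pressure} at $f=0$ is $f_\tau=mP\op f-\vartheta y\cdot\nabla f$. It is solved by $e^{-\eta_\ell\vartheta\tau}H_{\ell j}(y)$, and to first order $f=(m-1)Pw$. Hence
\[
Z(t,x)=\BB(t,x)\sum_{\ell\ \mathrm{slow}}t^{-\eta_\ell\vartheta}\Psi_\ell(y)
\]
solves the linearized equation $Z_t=\op(\cA_0Z)$ for $x\ne0$. Moreover $|Z|\le C\BB$, $\int Z\dmu=0$, and $\int ZH_{\ell j}\dmu=\mathsf h_{\ell j}$ for slow $\ell$. Set
\[
f_1=(\BB+Z-u)(1),\qquad U(t)=\mathcal Gf_1+\int_1^t\big(u^m-\BB^m-\cA_0Z\big)\rd s .
\]
Then $\op U=u-\BB-Z$. By Taylor's formula and \eqref{low},
\begin{equation}\label{eqU}
U_t=\cA_0\op U+F,\qquad F=u^m-\BB^m-\cA_0(u-\BB),\qquad|F|\le Ce(t)^2\,\BB^m .
\end{equation}
We have $|f_1|\le C(1+r)^{-N-p}$. By \eqref{cons} and conservation of mass, $\int f_1H_{\ell j}\dmu=0$ whenever $\eta_\ell<q$, including $\ell=0$. Lemma \ref{lem.green} with $a=q$, together with \eqref{ell}, gives $|U(1)|\le C(1+r)^{-\nu-q}$. In particular, on bounded time intervals $U$ is bounded and tends to zero at infinity.

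Since $\cA_0$ is radial, \eqref{eqU} decouples in spherical harmonics. Let $K(t)=C_1\big(1+\int_1^te^2\big)$, with $C_1$ large.

\textit{Modes with $\eta_\ell<q$.} Write $\eta=\eta_\ell$, and let $U_{\ell j}(t,r)$ and $f_{\ell j}(r)$ be the coefficients of $Y_{\ell j}$ in $U$ and $f_1$. By \eqref{green} and the vanishing of the moment,
\[
U_{\ell j}(1,r)=\frac1{2\eta+\nu}\int_r^\infty\Big(\frac{r^\eta}{\rho^{\eta+\nu}}-\frac{\rho^\eta}{r^{\eta+\nu}}\Big)f_{\ell j}(\rho)\,\rho^{N-1}\rd\rho=O(r^{-\nu-p})\qquad\mbox{for }r\ge1 .
\]
Thus $|U_{\ell j}(1)|\le C\BB^m(1)$. The equation for $\BB$ reads $\partial_t\BB^m=\cA_0\op\BB^m$. So $g=\pm U_{\ell j}-K\BB^m$ satisfies
\[
g_t-\cA_0\op g\le-\ell(\ell+d-2)\,r^{-\sigma}\cA_0\,(\pm U_{\ell j})+(Ce^2-K')\BB^m,
\]
which is nonpositive where $g>0$. By \eqref{MP}, $|U_{\ell j}|\le K(t)\BB^m$.

\textit{Modes with $\eta_\ell\ge q$.} Let $U^\perp$ be the projection of $U$ on these modes, and let $n(t,r)=\|U^\perp(t,r\,\cdot)\|_{\LL^2(\Sph)}$. On these modes $-\Delta_\omega\ge q(q+\nu)$. Where $n>0$, the Cauchy-Schwarz inequality gives $\langle U^\perp,D^2U^\perp\rangle\le nD^2n$. Therefore
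\[
n_t\le\cA_0\big(\op n-q(q+\nu)r^{-\sigma}n\big)+Ce^2\,\BB^m .
\]
The time-independent function $r^{-\nu-q}$ is annihilated by $\op-q(q+\nu)r^{-\sigma}$. It also dominates the source: since $\BB\le Cr^{-N}$ and $Nm=\nu+q$,
\[
\BB^m(t,x)\le Cr^{-\nu-q}\qquad\mbox{for all }t>0 .
\]
Applying \eqref{MP} to $n-Kr^{-\nu-q}$ gives $n\le K(t)r^{-\nu-q}$.

\textit{Conclusion.} Adding the finitely many low modes, $\|U(t,r\,\cdot)\|_{\LL^2(\Sph)}\le CK(t)r^{-\nu-q}$. Since $q\vartheta=1$, the analogue of \eqref{dual} for $U$ yields \eqref{key}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

\textit{Upper bound in (i).} Suppose that, for some $\delta\in(0,1)$ with $\delta\ne\frac12$,
\begin{equation}\label{boot}
E(t)\le e(t):=C\big(\cH(t)+t^{-\delta}\big)\qquad\mbox{for }t\ge1 .
\end{equation}
The function $\cH$ is bounded, and it is a sum of powers $t^{-\eta_\ell\vartheta}$ with $\eta_\ell\vartheta<1$. Hence $\int_1^t\cH^2\le C\int_1^t\cH\le Ct\,\cH(t)$. By Lemma \ref{lem.key}, the hypothesis of Lemma \ref{lem.weak} holds with the admissible function
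\[
\Theta(t)=C\big(\cH(t)+t^{-\min\{2\delta,1\}}\big).
\]
So \eqref{boot} holds with $\min\{2\delta,1\}$ in place of $\delta$. By Lemma \ref{lem.first} we can start from $\delta=\frac34\,2^{-i}$ for some integer $i\geq0$. After $i+1$ steps, $E(t)\le C(\cH(t)+1/t)\le Ct^{-\kappa}$.

\textit{Lower bound in (i).} By \eqref{cons} and the radial symmetry of $\BB$,
\[
|\mathsf h_{\ell j}|=\Big|\int w\,\BB\,H_{\ell j}\dmu\Big|\le C\,t^{\eta_\ell\vartheta}E(t).
\]
Undoing the scaling gives \eqref{main}.

\textit{Proof of (ii).} Here $u_0$ is arbitrary. If $E(t)\le1$, then $u(t)\le2\BB(t)$, so $\int_{|x|>R}u(t)\dmu\le Ct^{\frac1{1-m}}R^{-p}$ for all $R$. By \eqref{HP}, $\Tail(2R)$ obeys a bound of the same form. This means $T\le Ct$.

\textit{Proof of (iii).} By scaling it suffices to give normalized examples. Take $u_0=\BB(s)$, with $s$ chosen so that $T=1$. Then $\cH\equiv0$, and letting $|x|\to\infty$ gives $E(t)\ge(1+s/t)^{\frac1{1-m}}-1\ge s/t$. This settles the second claim, and the first when $\kappa=1$. If $\kappa<1$, fix a normalized datum with $\mathsf h_1\ne0$ and use the lower bound in (i).\qed

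\subsection{Proof of Theorem \ref{thm.profile}}

Let $\xi=\eta_\ell\vartheta<1$. By Theorem \ref{thm.main}, $E(t)\le Ct^{-\xi}$. With $e=Ct^{-\xi}$, the right-hand side of \eqref{key} is $o(t^{-\xi})$. So $t^\xi(v-\cB)\to\cB\Psi_\ell$ in distributions on $\RR^d\setminus\{0\}$. By \eqref{grad}, this convergence is locally uniform.

Given $\varepsilon>0$, choose $r\le r_0$ and $R\ge R_0$ such that $|\Psi_\ell|\le\varepsilon/2$ for $|y|\le r$ and for $|y|\ge R$. For some $t_1\ge t_0$ and all $t\geq t_1$, we have $|w|\le\varepsilon t^{-\xi}$ on the spheres $|y|=r$ and $|y|=R$. Apply Lemma \ref{lem.prop} with $\Theta=\varepsilon t^{-\xi}+t_1E(t_1)/t$. It gives
\[
\limsup_{t\to\infty}\ \sup_{|y|\notin(r,R)}t^\xi|w|\le C\varepsilon ,
\]
with $C$ independent of $r$, $R$ and $\varepsilon$. The convergence is therefore uniform in $\RR^d$.\qed

\section{Initial data outside $\cX$. Proof of Theorem \ref{thm.fat}}\label{sec.Xc}

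In this section constants may depend on $u_0$ and $a$. The exponent $\chi>\vartheta$ is characterized by
\begin{equation}\label{chi}
t^{\frac1{1-m}}R^{-p}=R^{-a}\qquad\mbox{for }R=t^\chi .
\end{equation}

\subsection{The region of convergence: proof of (i)}

\textit{Necessity.} Fix $K$ and let $R=Kt^\chi$. For large $t$ we have $u(t)\le2\BB(t)$ in $B_{4R}$. Use \eqref{HP} with a cut-off supported in $R/2<|x|<4R$ and equal to one on $R\le|x|\le2R$. It gives
\[
\Tail(R)-\Tail(2R)\le Ct^{\frac1{1-m}}R^{-p}=CK^{a-p}R^{-a},
\]
with $C$ independent of $K$. Summing over dyadic radii, $\limsup_{R\to\infty}R^a\Tail(R)\le CK^{a-p}$. Now let $K\to\infty$.

\textit{Sufficiency.} Fix $K\ge1$ and $L\ge8K$. For large $t$, put $\rho=Lt^\chi$ and let $\tilde u\le u$ be the solution with datum $\tilde u_0=u_0\mathbf 1_{B_\rho}$. As $t\to\infty$ its mass tends to one, and
\begin{equation}\label{trunc}
|\tilde u_0|_\cX\le\sup_{R\le\rho}R^p\Tail(R)=o(\rho^{p-a})=o\big(t^{\frac1{1-m}}\big).
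\end{equation}
The constant in Theorem \ref{thm.main} does not depend on the datum, so $\|\tilde u(t)/\BB(t;1)-1\|_{\LL^\infty}\to0$. By \eqref{HP},
\[
\int_{B_{\rho/2}}(u-\tilde u)(t)\dmu\le Ct^{\frac1{1-m}}\rho^{-p}.
\]

For $r_0t^\vartheta\le R\le Kt^\chi$, consider the solution $\hat u(s,x)=(R^\sigma/t)^{\frac1{1-m}}u(ts,Rx)$, and rescale $\BB$ to $\hat\BB$ in the same way. On $[\frac12,1]\times\{\frac14<|x|<4\}$, the function $\hat u$ is bounded below by \eqref{low}. It is bounded above by \eqref{smooth} and \eqref{trunc}. For large $t$ these bounds do not depend on $R$, $K$ or $L$. So $\hat u(1)$ and $\hat\BB(1)$ are uniformly Lipschitz and uniformly positive on $\{\frac12\le|x|\le2\}$.

By the preceding paragraph, their $\LL^1$ distance on this annulus is at most $o(1)+C(K/L)^p$. Letting $t\to\infty$ and then $L\to\infty$, we see that $w\to0$ uniformly on $r_0t^\vartheta\le|x|\le Kt^\chi$. Finally, Lemma \ref{lem.prop}(i) with $\Theta=\varepsilon+C_\varepsilon/t$ covers $|x|\le r_0t^\vartheta$.\qed

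\subsection{Construction of the barriers}

Assume $\int|x|^au_0\dmu<\infty$. Then $\Tail(R)=o(R^{-a})$. By part (i),
\begin{equation}\label{close}
w=o(1)\quad\mbox{and}\quad\cA=(1+o(1))\,\cA_0\qquad\mbox{uniformly in }|x|\le2t^\chi,\mbox{ as }t\to\infty .
\end{equation}
For $0<\xi\le p$ let $\Phi_\xi=t^{-\nu\vartheta}P(y)^{-(\nu+\xi)/\sigma}$. Direct differentiation gives $|t\cA_0\op\Phi_\xi|\le C\Phi_\xi$ and
\[
t\,(\partial_t-\cA_0\op)\Phi_\xi=\Big(\vartheta\xi-\frac{\xi(\xi+\nu)}{\sigma p}-\frac{(\nu+\xi)(p-\xi)}{\sigma p}\,\frac{b_0}P\Big)\Phi_\xi .
\]
For $\xi=p$ the factor equals $1$. For $\xi=k$, definition \eqref{def.k} gives
\[
\vartheta k-\frac{k(k+\nu)}{\sigma p}=a\chi-k(\chi-\vartheta)=\lambda .
\]
Hence, for some $c_k>0$ and uniformly in $|x|\le t^\chi$,
\begin{equation}\label{Phi}
t(\partial_t-\cA\op)\Phi_k=\Big(\lambda-\frac{c_k}P+o(1)\Big)\Phi_k,\qquad t(\partial_t-\cA\op)\Phi_p=(1+o(1))\,\Phi_p .
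\end{equation}
On the lateral boundary we have
\begin{equation}\label{match}
t^{-\lambda}\Phi_k\asymp r^{-\nu-a}\qquad\mbox{for }r=t^\chi .
\end{equation}
Below we apply \eqref{MP} in $\Omega=\{t\ge t_1,\ 0<|x|\le t^\chi\}$, with $t_1$ large.

\subsection{The upper bound: proof of (ii)}

By \eqref{HP}, $u(1)$ has a finite moment of order $a$. Let $S=S_a[\BB(1)-u(1)]$ be as in Lemma \ref{lem.green}. It does not depend on time and satisfies $\op S=0$. Its radial term vanishes, so $S=O(r^{-\nu-\eta_1})$ at infinity, with the corresponding bound for $\nabla S$.

\textit{The lateral boundary.} Let $R=t^\chi$, and take averages over $R/2<|x|<2R$. By Lemma \ref{lem.green}, the average of $|V(1)-S|$ is at most $CR^{-\nu-a}$. By \eqref{HP} and \eqref{chi}, the averages of $u(s)$ and $\BB(s)$ are at most $CR^{-N-a}$ for $s\le t$. By Jensen's inequality, the average of $\int_1^t(u^m+\BB^m)\rd s$ is then at most
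\[
CtR^{-(N+a)m}=CR^{-\nu-a}.
\]
On the same annulus, \eqref{close} gives $|\op(V(t)-S)|=|u-\BB|\le CR^{-N-a}$. So \eqref{ell} yields
\begin{equation}\label{lateral}
|V(t)-S|\le Cr^{-\nu-a}\qquad\mbox{for }r=t^\chi .
\end{equation}

\textit{Comparison.} Let $\zeta(y)$ be smooth, with $\zeta=0$ for $|y|\le1$ and $\zeta=1$ for $|y|\ge2$. Put $\tilde V=V-\zeta S$. The function $(\partial_t-\cA\op)\tilde V$ is supported in $1\le|y|\le2$, and
\[
t\,|(\partial_t-\cA\op)\tilde V|\le Ct^{-\eta_1\vartheta}\Phi_p .
\]
Let $0<\lambda'<\min\{\lambda,\kappa\}$ and $W=t^{-\lambda'}(\Phi_k+K\Phi_p)$. The inequality $c_k/P>(\lambda-\lambda')/2$ holds only for bounded $y$, where $\Phi_k\le C\Phi_p$. Thus, for $K$ and $t_1$ large, \eqref{Phi} gives
\[
t(\partial_t-\cA\op)W\ge t^{-\lambda'}\Phi_p\qquad\mbox{in }\Omega .
\]
By \eqref{match}, \eqref{lateral} and the boundedness of $\tilde V(t_1)$ in $B_{t_1^\chi}$, we have $|\tilde V|\le CW$ on the parabolic boundary of $\Omega$. As $\lambda'<\eta_1\vartheta$, \eqref{MP} gives $|\tilde V|\le CW$ in $\Omega$, after enlarging $C$.

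Hence $|V|\le Ct^{-\nu\vartheta-\lambda'}$ for $y\in\mathcal K_0$ and large $t$. By \eqref{dual} and Lemma \ref{lem.weak}, $E_-(t)\le Ct^{-\lambda'}$.\qed

\subsection{Optimality: proof of (iii)}

Suppose first that $\kappa\le\lambda$. Data in $\cX$ have a finite moment of order $a$, so it suffices to find one with $\|u(t)-\BB(t)\|_{\LL^1_\gamma}\ge ct^{-\kappa}$ for large $t$. If $\kappa=1$, take $u(t)=\BB(t+1)$. If $\kappa<1$, take $\mathsf h_1\ne0$ and use Theorem \ref{thm.profile}.

Now suppose $\lambda<\kappa$. Choose $\varepsilon>0$ so small that
\[
\varepsilon<\lambda/2,\qquad\lambda+2\varepsilon<\min\{1,\lambda'\},\qquad a_1:=a+\varepsilon/\chi<p .
\]
Let $u_0$ be radial, of mass one, with $\Tail(R)=R^{-a_1}$ for $R\ge1$. Its moment of order $a$ is finite. For $t\ge1$,
\begin{equation}\label{radial}
V(t,r)=\frac1{|\Sph|}\int_r^\infty\rho^{-\nu-1}\int_{|x|>\rho}(u-\BB)(t)\dmu\rd\rho ,
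\end{equation}
because both sides are bounded radial solutions of $\op V=u-\BB$ that vanish at infinity.

By \eqref{HP} and \eqref{radial}, $V(1,r)\ge cr^{-\nu-a_1}$ for large $r$. By part (ii),
\[
u^m-\BB^m\ge-E_-\BB^m\ge-Cs^{-\lambda/2}(s/r^\sigma)^{\frac m{1-m}}\qquad\mbox{at every time }s\ge1 .
\]
So \eqref{defV}, \eqref{chi} and \eqref{match} give, for $r=t^\chi$ and large $t$,
\[
V\ge r^{-\nu-a}\big(ct^{-\varepsilon}-Ct^{-\lambda/2}\big)\ge c'\,t^{-\lambda-\varepsilon}\Phi_k .
\]
By \eqref{Phi}, for $t_1$ large and any $K>0$, the function
\[
W=c'\,t^{-\lambda-\varepsilon}\Phi_k-Kt^{-\lambda-2\varepsilon}\Phi_p
\]
satisfies $W_t\le\cA\op W$ in $\Omega$. Take $K$ so large that $W(t_1)\le V(t_1)$ in $B_{t_1^\chi}$. Then \eqref{MP} gives $V\ge W$ in $\Omega$. In particular $V(t,t^\vartheta)\ge ct^{-\nu\vartheta-\lambda-\varepsilon}$ for large $t$.

On the other hand, \eqref{radial} gives $V(t,r)\le Cr^{-\nu}\|u(t)-\BB(t)\|_{\LL^1_\gamma}$. Therefore $\|u(t)-\BB(t)\|_{\LL^1_\gamma}\ge ct^{-\lambda-\varepsilon}$ for large $t$, and $\lambda+\varepsilon<\lambda'$.\qed

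\section{Appendix. The Green function}

Separation of variables gives the Green function of $-\op$ in $\RR^d\setminus\{0\}$, with respect to $\mu$:
\begin{equation}\label{green}
G(r\omega,\rho\omega')=\sum_{\ell\ge0}\frac1{2\eta_\ell+\nu}\,\frac{\min\{r,\rho\}^{\eta_\ell}}{\max\{r,\rho\}^{\eta_\ell+\nu}}\sum_jY_{\ell j}(\omega)Y_{\ell j}(\omega').
\end{equation}
It is nonnegative by the elliptic version of \eqref{MP}. Its integral over $\omega\in\Sph$ equals $\nu^{-1}\max\{r,\rho\}^{-\nu}$. The sum over $j$ is $O((1+\ell)^{d-2})$, and $\eta_\ell\ge\ell-C$. So the series converges geometrically when $\rho/r\notin(\frac12,2)$, and there $G\le C\max\{r,\rho\}^{-\nu}$.

Let $f\in\LL^1_\gamma\cap\LL^\infty$ be smooth away from the origin, and put $\mathcal Gf=\int G(\cdot,x')f(x')\dmu(x')$. Then $-\op\mathcal Gf=f$ for $x\ne0$. Splitting the integral at $|x'|=2R$ shows that
\[
\sup_{B_R}|\mathcal Gf|\le C\big(R^\sigma\|f\|_{\LL^\infty}+R^{-\nu}\|f\|_{\LL^1_\gamma}\big).
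\]

\begin{lem}\label{lem.green}
Let $f$ be as above, let $a>0$, and assume $\int|x|^a|f|\dmu<\infty$. Set
\[
S_a[f](r\omega)=\sum_{\eta_\ell<a}\sum_j\frac{Y_{\ell j}(\omega)}{(2\eta_\ell+\nu)\,r^{\nu+\eta_\ell}}\int fH_{\ell j}\dmu .
\]
Then, for all $r>0$,
\[
\int_{\Sph}\big|\mathcal Gf-S_a[f]\big|(r\omega)\rd\omega\le C_a\,r^{-\nu-a}\int|x|^a|f|\dmu .
\]
\end{lem}

\begin{proof}
The kernel of $\mathcal G-S_a$ is
\[
G(r\omega,\rho\omega')-\sum_{\eta_\ell<a}\frac{\rho^{\eta_\ell}}{(2\eta_\ell+\nu)r^{\eta_\ell+\nu}}\sum_jY_{\ell j}(\omega)Y_{\ell j}(\omega').
\]
It suffices to bound its $\LL^1({\rm d}\omega)$ norm by $Cr^{-\nu}(\rho/r)^a$. If $\rho\le r/2$, the kernel is the part of the series \eqref{green} with $\eta_\ell\ge a$, and the bound holds pointwise. If $\rho>r/2$, it holds separately for $G$ and for each subtracted term.
\end{proof}

We pass from averages to pointwise bounds by the interior elliptic estimate, rescaled to the annulus $A_R=\{R/2<|x|<2R\}$:
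\begin{equation}\label{ell}
\sup_{|x|=R}|g|\le\frac C{\mu(A_R)}\int_{A_R}|g|\dmu+CR^\sigma\sup_{A_R}|\op g| .
\end{equation}

\begin{thebibliography}{99}\small
\bibitem{BDMN} M. Bonforte, J. Dolbeault, M. Muratori, B. Nazaret, \emph{Weighted fast diffusion equations, Parts I and II}, Kinet. Relat. Models 10 (2017); arXiv:1602.08319, arXiv:1602.08315.
\bibitem{BDNS1} M. Bonforte, J. Dolbeault, B. Nazaret, N. Simonov, \emph{Stability in Gagliardo-Nirenberg-Sobolev inequalities: flows, regularity and the entropy method}, arXiv:2007.03674.
\bibitem{BDNS2} M. Bonforte, J. Dolbeault, B. Nazaret, N. Simonov, \emph{Constructive stability results in interpolation inequalities and explicit improvements of decay rates of fast diffusion equations}, arXiv:2202.09693.
\bibitem{BS19} M. Bonforte, N. Simonov, \emph{Quantitative a priori estimates for fast diffusion equations with Caffarelli-Kohn-Nirenberg weights. Harnack inequalities and H\"older continuity}, Adv. Math. 345 (2019); arXiv:1804.03537.
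\bibitem{BS} M. Bonforte, N. Simonov, \emph{Fine properties of solutions to the Cauchy problem for a Fast Diffusion Equation with Caffarelli-Kohn-Nirenberg weights}, arXiv:2002.09967.
\bibitem{CV} J. A. Carrillo, J. L. V\'azquez, \emph{Fine asymptotics for fast diffusion equations}, Comm. Partial Differential Equations 28 (2003).
\bibitem{DKM} J. Denzler, H. Koch, R. J. McCann, \emph{Higher-order time asymptotics of fast diffusion in Euclidean space: a dynamical systems approach}, Mem. Amer. Math. Soc. 234 (2015); arXiv:1204.6434.
\bibitem{FVWY} M. Fila, J. L. V\'azquez, M. Winkler, E. Yanagida, \emph{Rate of convergence to Barenblatt profiles for the fast diffusion equation}, Arch. Ration. Mech. Anal. 204 (2012); arXiv:1106.1790.
\bibitem{HP} M. A. Herrero, M. Pierre, \emph{The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$}, Trans. Amer. Math. Soc. 291 (1985).
\bibitem{KM} Y. J. Kim, R. J. McCann, \emph{Potential theory and optimal convergence rates in fast nonlinear diffusion}, J. Math. Pures Appl. 86 (2006).
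\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov, N. N. Ural'ceva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.
\bibitem{MS} R. J. McCann, D. Slep\v cev, \emph{Second-order asymptotics for the fast-diffusion equation}, Int. Math. Res. Not. (2006).
\bibitem{V} J. L. V\'azquez, \emph{Asymptotic behaviour for the porous medium equation posed in the whole space}, J. Evol. Equ. 3 (2003).
\end{thebibliography}

\end{document}
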